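\documentclass[a4paper,onecolumn,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\newcommand{\iy}{\infty}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Determinants and norms of tensor power operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun and M\"uller-Hermes proved that the injective-to-projective norms of the tensor powers of an operator between Banach spaces grow at an exponential rate equal to its $2$-dominated norm. We give a short proof in which Hadamard's determinant inequality takes the place of random tensors. It covers real and complex spaces of any dimension at once.
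\end{abstract}
\maketitle

\section{Introduction}

For a bounded operator $\phi : X \to Y$ between Banach spaces, write $\|\phi^{\otimes k}\|_{\e \to \pi} \in [0,\iy]$ for the norm of $\phi^{\otimes k}$, computed with the injective norm on $X^{\otimes k}$ and the projective norm on $Y^{\otimes k}$. The purpose of this note is to give a simple proof of the identity
\begin{equation} \label{eq:main}
\lim_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to \pi}^{1/k} = \gamma_2^*(\phi),
\end{equation}
due to Aubrun and M\"uller-Hermes \cite{AMH25}, in which $\gamma_2^*$ stands for the $2$-dominated norm and both sides may be infinite. The same authors had earlier computed the limit in finite dimensions when $X$ or $Y$ is Euclidean \cite{AMH26}. The question of when a given tensor power is bounded goes back to John \cite{Joh88}.

As in \cite{AMH25}, we obtain the upper bound by factoring $\phi$ through a Hilbert space, and we use trace duality to reduce the lower bound to a Euclidean space. The difficulty is then to find tensors with a small injective norm. In \cite{AMH25} this is done with Gaussian tensors, a net argument and a moment comparison, followed by an average over the orthogonal or unitary group. We use one explicit tensor instead: for a positive operator $T$, we antisymmetrize an orthonormal basis of an eigenspace of $T^{\otimes m}$. When $T$ is the identity, this is up to normalization the generalized determinant state of Bravyi \cite{Bra03}, who showed that it is nearly maximally entangled (see also \cite{ZCH10}). Our observation is that a well-chosen eigenspace detects the trace of an arbitrary positive $T$. The choice is made by the method of types \cite{Csi98}, and the resulting loss disappears by the tensor power trick, a familiar device for operator ideals (see for example \cite{CD92}).

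A second identity of \cite{AMH25} concerns a bounded operator $\phi : X \to H$ with values in a Hilbert space. With the Hilbertian norm $h$ on $H^{\otimes k}$, it expresses the $2$-summing norm as
\begin{equation} \label{eq:main-pi2}
\lim_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to h}^{1/k} = \pi_2(\phi).
\end{equation}
There it is a step towards \eqref{eq:main}. Here it comes at the end, as a by-product.

\section{Preliminaries on tensor norms and ideal norms}

Scalars are real or complex, $B_X$ is the closed unit ball of $X$, and all tensor products are algebraic. Inner products are linear in the first variable. The facts recalled in this section can be found in \cite{DF93,DJT95}.

\subsection{Tensor norms}

A tensor $z \in X^{\otimes k}$ defines a $k$-linear form on $X^*$, and the \emph{injective norm} $\|z\|_\e$ is the norm of this form. By the Hahn--Banach theorem, it does not change if $X$ is replaced by a subspace $X_0$ with $z \in X_0^{\otimes k}$. The \emph{projective norm} $\|z\|_\pi$ is the infimum of $\sum_j \|x_{j1}\| \cdots \|x_{jk}\|$ over the representations $z = \sum_j x_{j1} \otimes \cdots \otimes x_{jk}$. Equivalently, it is the supremum of $|A(z)|$ over the $k$-linear forms $A$ on $X$ of norm at most $1$.

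Both norms satisfy $\|z \otimes z'\| = \|z\| \, \|z'\|$ for $z \in X^{\otimes k}$ and $z' \in X^{\otimes l}$. Moreover, if $\alpha$ is a contraction, then $\alpha^{\otimes k}$ is a contraction from $\e$ to $\e$ and from $\pi$ to $\pi$.

For a Hilbert space $H$, let $\|\cdot\|_h$ be the norm of the natural inner product on $H^{\otimes k}$. When $H$ is finite-dimensional, we have
\begin{equation} \label{eq:euclidean}
\|z\|_\e = \sup_{x_1,\dots,x_k \in B_H} |\scalar{z}{x_1 \otimes \cdots \otimes x_k}|,
\qquad
\|z\|_\pi = \sup_{\|z'\|_\e \leq 1} |\scalar{z}{z'}| .
\end{equation}

\subsection{The 2-summing norm}

For a finite family $(x_j)$ in $X$, set
\[ w(x_j) = \sup \Big\{ \Big\| \sum_j a_j x_j \Big\| ~:~ \sum_j |a_j|^2 \leq 1 \Big\} = \sup_{f \in B_{X^*}} \Big( \sum_j |f(x_j)|^2 \Big)^{1/2}. \]
For a family $(g_j)$ in a dual space $E^*$, exchanging two suprema in the first expression gives
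\begin{equation} \label{eq:weak-dual}
w(g_j)^2 = \sup_{v \in B_E} \sum_j |g_j(v)|^2 .
\end{equation}
The \emph{$2$-summing norm} of $\phi : X \to Y$ is
\[ \pi_2(\phi) = \sup \Big\{ \Big( \sum_j \|\phi x_j\|^2 \Big)^{1/2} ~:~ w(x_j) \leq 1 \Big\} \in [0,\iy]. \]
Restricting $\phi$ to a subspace does not increase it.

\subsection{The 2-dominated norm and trace duality}

The \emph{$2$-dominated norm} of $\phi : X \to Y$ is
\[ \gamma_2^*(\phi) = \inf \pi_2(\phi_1) \, \pi_2(\phi_2^*), \]
where $\phi = \phi_2 \phi_1$ runs over the factorizations through a Hilbert space for which $\pi_2(\phi_1)$ and $\pi_2(\phi_2^*)$ are finite, and $\inf \emptyset = \iy$.

We need one classical theorem on operator ideals, due to Kwapie\'n \cite{Kwa72} (see \cite[Section~19]{DF93} or \cite[Chapters 7 and 9]{DJT95}). For every bounded operator $\phi : X \to Y$ between Banach spaces, the equality
\begin{equation} \label{eq:trace-duality}
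\gamma_2^*(\phi) = \sup |\tr(\beta \phi \alpha)|
\end{equation}
holds in $[0,\iy]$, where the supremum is over $n \geq 1$ and contractions $\alpha : \ell_2^n \to X$ and $\beta : Y \to \ell_2^n$. In coordinates, the right-hand side is the best constant $C$ in the inequality $\sum_j |g_j(\phi x_j)| \leq C \, w(x_j) \, w(g_j)$ for finite families in $X$ and $Y^*$. This is the trace duality that is also quoted in \cite[Section 2.3]{AMH25}.

\section{Proof of the two identities}

\subsection{The upper bound}

We apply the definition of $\pi_2$ to one variable at a time. The estimate obtained is a variant of the tensor stability of summing operators, which goes back to Holub \cite{Hol70}.

\begin{lem} \label{lem:forms}
Let $\psi : H \to E$ be a bounded operator from a Hilbert space to a Banach space with $\pi_2(\psi^*) < \iy$. Let $e_1,\dots,e_n \in H$ be orthonormal and set $v_i = \psi e_i$. Then every bounded $k$-linear form $A$ on $E$ satisfies
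\[ \sum_{i_1,\dots,i_k} |A(v_{i_1},\dots,v_{i_k})|^2 \leq \pi_2(\psi^*)^{2k} \|A\|^2 . \]
\end{lem}

\begin{proof}
We use induction on $k$, starting from the trivial case $k=0$, in which $A$ is a scalar. For $J = (i_1,\dots,i_{k-1})$, let $g_J = A(v_{i_1},\dots,v_{i_{k-1}},\,\cdot\,) \in E^*$. Bessel's inequality, the definition of $\pi_2$ and \eqref{eq:weak-dual} give
\[ \sum_{J} \sum_i |g_J(v_i)|^2 \leq \sum_J \|\psi^* g_J\|^2 \leq \pi_2(\psi^*)^2 \sup_{v \in B_E} \sum_J |g_J(v)|^2 . \]
For $v \in B_E$, the induction hypothesis for the form $A(\,\cdot\,,\dots,\,\cdot\,,v)$ bounds the last sum by $\pi_2(\psi^*)^{2k-2} \|A\|^2$.
\end{proof}

\begin{prop} \label{prop:upper}
Let $H$ be a Hilbert space, and let $\phi_1 : X \to H$ and $\phi_2 : H \to Y$ be bounded operators. For every $k \geq 1$,
\[ \|\phi_1^{\otimes k}\|_{\e \to h} \leq \pi_2(\phi_1)^k
\qquad \text{and} \qquad
\|\phi_2^{\otimes k}\|_{h \to \pi} \leq \pi_2(\phi_2^*)^k . \]
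\end{prop}

\begin{proof}
In each inequality we may assume that the right-hand side is finite.

Let $z \in X^{\otimes k}$. Passing to a subspace, we may assume that $X$ is finite-dimensional, so that $\phi_1^{**} = \phi_1$. Take an orthonormal basis $(e_i)$ of $\phi_1(X)$. The functionals $e_i^* = \scalar{\cdot}{e_i}$ are orthonormal in $H^*$, and the coordinates of $\phi_1^{\otimes k} z$ in the product basis are the numbers $z(\phi_1^* e_{i_1}^*, \dots, \phi_1^* e_{i_k}^*)$. Lemma~\ref{lem:forms} with $\psi = \phi_1^*$ and $A = z$ therefore reads $\|\phi_1^{\otimes k} z\|_h \leq \pi_2(\phi_1)^k \|z\|_\e$.

Next, write $z \in H^{\otimes k}$ as $\sum c_{i_1 \dots i_k} e_{i_1} \otimes \cdots \otimes e_{i_k}$ for a finite orthonormal family $(e_i)$. If $A$ is a $k$-linear form on $Y$ of norm at most $1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:forms} with $\psi = \phi_2$ give
\[ |A(\phi_2^{\otimes k} z)| = \Big| \sum c_{i_1 \dots i_k} A(\phi_2 e_{i_1},\dots,\phi_2 e_{i_k}) \Big| \leq \pi_2(\phi_2^*)^k \|z\|_h . \]
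The supremum of the left-hand side over $A$ is $\|\phi_2^{\otimes k} z\|_\pi$.
\end{proof}

\subsection{The lower bound on a Euclidean space}

The next proposition is contained in the results of \cite{AMH26}. Its proof is the main point of this note.

\begin{prop} \label{prop:lower}
Every positive semidefinite operator $T$ on $H = \ell_2^n$ satisfies
\[ \lim_{k \to \iy} \|T^{\otimes k}\|_{\e \to \pi}^{1/k} \geq \tr T . \]
\end{prop}

\begin{proof}
Assume $T \neq 0$ and set $a_k = \|T^{\otimes k}\|_{\e \to \pi}$. Testing on tensors $z \otimes z'$ shows that $a_{k+l} \geq a_k a_l$. By Fekete's lemma, $a_k^{1/k}$ converges to $\rho = \sup_k a_k^{1/k}$.

Fix $m \geq 1$, and let $s_1,\dots,s_n$ be the eigenvalues of $T$. Each eigenvalue of $T^{\otimes m}$ has the form $s_1^{m_1} \cdots s_n^{m_n}$ with $0 \leq m_i \leq m$, so there are at most $(m+1)^n$ distinct ones. Since $T^{\otimes m}$ has trace $(\tr T)^m$, it has an eigenvalue $t$ whose multiplicity $N$ satisfies
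\begin{equation} \label{eq:pigeonhole}
N t \geq \frac{(\tr T)^m}{(m+1)^n}.
\end{equation}
Choose an orthonormal basis $u_1,\dots,u_N \in H^{\otimes m}$ of the corresponding eigenspace, and set
\[ z = \sum_{\sigma \in \mathfrak{S}_N} \sgn(\sigma) \, u_{\sigma(1)} \otimes \cdots \otimes u_{\sigma(N)} \in H^{\otimes mN}. \]
Then $T^{\otimes mN} z = t^N z$, and $\scalar{z}{z} = N!$ because the summands are orthonormal.

We claim that $\|z\|_\e \leq 1$, the norm being taken with respect to all $mN$ factors~$H$. A tensor product of $mN$ vectors of $B_H$ can be grouped as $\xi_1 \otimes \cdots \otimes \xi_N$ with $\xi_j \in H^{\otimes m}$ and $\|\xi_j\|_h \leq 1$. By the inequalities of Hadamard and Bessel,
\[ |\scalar{z}{\xi_1 \otimes \cdots \otimes \xi_N}| = \big| \det \big( \scalar{u_i}{\xi_j} \big)_{i,j} \big| \leq \prod_{j=1}^N \Big( \sum_{i=1}^N |\scalar{u_i}{\xi_j}|^2 \Big)^{1/2} \leq 1, \]
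which proves the claim. Using it twice, together with \eqref{eq:euclidean} and $N! \geq (N/\mathrm{e})^N$, we get
\[ \rho^{mN} \geq a_{mN} \geq \|T^{\otimes mN} z\|_\pi \geq \scalar{T^{\otimes mN} z}{z} = N! \, t^N \geq (Nt/\mathrm{e})^N . \]
By \eqref{eq:pigeonhole}, this implies $\rho \geq \big( \mathrm{e} (m+1)^n \big)^{-1/m} \tr T$. Now let $m \to \iy$.
\end{proof}

\subsection{The limit formulas}

We can now prove \eqref{eq:main}.

\begin{thm} \label{thm:main}
For all real or complex Banach spaces $X$, $Y$ and every bounded operator $\phi : X \to Y$,
\[ \lim_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to \pi}^{1/k} = \gamma_2^*(\phi) \]
in $[0,\iy]$. Thus the $2$-dominated operators are exactly those with a finite limit.
\end{thm}

\begin{proof}
Composing the two estimates of Proposition~\ref{prop:upper} and taking the infimum over factorizations gives $\|\phi^{\otimes k}\|_{\e \to \pi}^{1/k} \leq \gamma_2^*(\phi)$ for every $k$.

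Conversely, let $\alpha : \ell_2^n \to X$ and $\beta : Y \to \ell_2^n$ be contractions. Take a polar decomposition $\beta \phi \alpha = UT$, with $U$ an isometry of $\ell_2^n$ and $T$ positive semidefinite. Since $T = (U^{-1} \beta) \phi \alpha$, we have $\|T^{\otimes k}\|_{\e \to \pi} \leq \|\phi^{\otimes k}\|_{\e \to \pi}$. By Proposition~\ref{prop:lower},
\[ |\tr(\beta \phi \alpha)| \leq \tr T \leq \liminf_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to \pi}^{1/k} . \]
By \eqref{eq:trace-duality}, the supremum of the left-hand side is $\gamma_2^*(\phi)$, finite or not.
\end{proof}

The same two propositions yield \eqref{eq:main-pi2}.

\begin{cor} \label{cor:pi2}
Every bounded operator $\phi$ from a Banach space $X$ to a Hilbert space $H$ satisfies
\[ \lim_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to h}^{1/k} = \pi_2(\phi) . \]
\end{cor}

\begin{proof}
The upper bound is in Proposition~\ref{prop:upper}. Let $x_1,\dots,x_n \in X$ with $w(x_j) \leq 1$, and let $\alpha : \ell_2^n \to X$ be the contraction sending the $j$th basis vector to $x_j$. Set $S = \phi \alpha$ and $T = S^\dagger S$, where $S^\dagger$ is the Hilbert space adjoint. For $z,z' \in (\ell_2^n)^{\otimes k}$ of injective norm at most $1$,
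\[ |\scalar{T^{\otimes k} z}{z'}| = |\scalar{S^{\otimes k} z}{S^{\otimes k} z'}| \leq \|\phi^{\otimes k}\|_{\e \to h}^2 . \]
Hence $\|T^{\otimes k}\|_{\e \to \pi} \leq \|\phi^{\otimes k}\|_{\e \to h}^2$ by \eqref{eq:euclidean}, and Proposition~\ref{prop:lower} gives
\[ \sum_j \|\phi x_j\|^2 = \tr T \leq \liminf_{k \to \iy} \|\phi^{\otimes k}\|_{\e \to h}^{2/k} . \]
It remains to take the supremum over $(x_j)$.
\end{proof}

\section{Discussion}

\subsection{Comparison with the original proof}

The two arguments share the trace duality \eqref{eq:trace-duality}, which does not involve tensor powers. Beyond it, we used only basic properties of the tensor norms, linear algebra and Fekete's lemma, which is applied in the same way in \cite{AMH26}.

Proposition~\ref{prop:lower} replaces both the random construction and the Haar average of \cite{AMH25}. Lemma~\ref{lem:forms} replaces the Pietsch factorizations through $L^\iy(\mu) \to L^2(\mu)$ and their tensor products. Because the lemma applies to arbitrary multilinear forms on~$Y$, it also removes the passage through $(Y^{**})^{\otimes k}$ and through projective tensor products of $L^1$-spaces. As a result, infinite-dimensional spaces need no separate treatment.

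\subsection{Rate of convergence}

Random tensors remain better for quantitative purposes. Consider the identity of $\ell_2^n$ with $n \geq 2$. Our tensor has order $k = mN$ with $N = n^m$, and it gives the lower bound $N! \geq n^k \mathrm{e}^{-k/m}$, where $m$ is of order $\log k$. The random tensors of \cite{AMH25,AMH26} give $n^k/(C_n k \log k)$, with $C_n$ depending only on~$n$. This difference has no effect on the limits \eqref{eq:main} and \eqref{eq:main-pi2}.

\end{document}
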